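\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\re}{\mathrm{e}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ito}{\int_{\Omega}}
\newcommand{\vep}{\varepsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dU}{\mathrm{U}}
\newcommand{\cA}{\mathcal{A}}

\title{Relativistic Chern--Simons--Higgs Vortex Equations:\\ A Short Existence Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Han and Yang on doubly periodic solutions of the relativistic Chern--Simons--Higgs vortex equations with gauge group $SU(N)$. The action is minimized directly on a sublevel set of its potential term, where it is coercive by the Poincar\'e inequality. The same proof applies to every semi-simple Lie algebra.
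\end{abstract}

\section{Introduction}

Let $K=(K_{ij})$ be the Cartan matrix of a semi-simple Lie algebra of rank $n$. In Dunne's non-Abelian extension \cite{D} of the relativistic Chern--Simons--Higgs model \cite{HKP,JW}, self-dual vortices located at the points $p_{ij}$ are described by the system
\begin{equation}\label{orig}
\Delta u_i=\lambda\left(\sum_{j,k=1}^n K_{kj}K_{ji}\re^{u_j+u_k}-\sum_{j=1}^n K_{ji}\re^{u_j}\right)+4\pi\sum_{j=1}^{N_i}\delta_{p_{ij}},\quad i=1,\dots,n.
\end{equation}
Here $\lambda>0$ is a coupling constant and $\delta_p$ is the Dirac measure at $p$. On the plane, Yang \cite{Y} obtained topological solutions by direct minimization. Vortex condensates correspond instead to doubly periodic solutions. In that setting the action functional is unbounded below, since it tends to $-\infty$ when a large constant is subtracted from every unknown.

Caffarelli and Yang \cite{CY} dealt with this for $n=1$. Integrating the equation gives a quadratic equation for the exponential of the mean value of the unknown. They eliminated the mean value by solving it, minimized on the set where its discriminant is nonnegative, and showed that the minimizer is an interior point for large $\lambda$. For a system the same plan leads to $n$ coupled quadratic equations. These were resolved by Nolasco and Tarantello \cite{NT} for $SU(3)$, by Han and Tarantello \cite{HT1} in rank two, and by Han and Yang \cite{HY} for all $SU(N)$, through repeated use of the implicit function theorem. Han, Lin, and Yang \cite{HLY} treated all simple Lie algebras by a degree argument. For $SU(N)$, Han and Tarantello \cite{HT2} later gave another resolution, based on degree theory and a nondegeneracy theorem. Resolving the constraints is only the first stage. The proof in \cite{HY} goes on to use estimates for the inverses of matrices of integrals, an interpolation inequality combined with the Moser--Trudinger inequality, a lower bound on the boundary of the admissible set, and test functions made from Tarantello's solutions \cite{T} of the scalar equation.

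The purpose of this paper is to prove the theorem of \cite{HY} without any of these steps. The action has the form $E+\lambda V$, where the potential term $V$ is nonnegative. We leave the mean values free and impose the single condition $V\le\delta$, with $\delta$ independent of $\lambda$. This condition makes each unknown bounded on half of the domain, so the Poincar\'e inequality controls its mean value and $E$ is coercive. Since $\inf V=0$, the value of $V$ at a minimizer tends to zero as $\lambda\to\infty$. This one limit shows that the constraint is inactive and also gives the asymptotic behavior.

The variational formulation and the proofs of the necessary condition and the quantized integrals are those of \cite{HY,HLY}; we include them for completeness. Seeking an interior minimizer under an inequality constraint is the idea of \cite{CY}, and comparison with functions close to the vacuum is used in \cite{NT,HY}. Controlling the unknown by the potential and gradient terms together is familiar from the planar theory \cite{JT,Y}, and our test function is modeled on the background function of \cite{JT}. The limit argument is the classical penalty method \cite{C}. Our contribution is the choice of the admissible set, which to our knowledge has not been used for this problem.

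Section 2 states the theorem, Section 3 proves it, and Section 4 extends it to other coupling matrices.

\section{Existence theorem}

Let $\Omega$ be a doubly periodic domain, regarded as a flat torus of area $|\Omega|$. For $SU(n+1)$, $n\ge1$, the matrix $K$ has $K_{ii}=2$, $K_{ij}=-1$ if $|i-j|=1$, and all other entries zero. It is symmetric, and it is positive definite because
\[
x^\tau Kx=x_1^2+\sum_{i=1}^{n-1}(x_i-x_{i+1})^2+x_n^2 .
\]
Set
\[
R_i=\frac{i(n+1-i)}2,\quad R=\mathrm{diag}\{R_1,\dots,R_n\},\quad \tilde K=KR,\quad \one=(1,\dots,1)^\tau .
\]
Since $2R_i-R_{i-1}-R_{i+1}=1$, with $R_0=R_{n+1}=0$, we have $\tilde K\one=\one$. Replacing $u_i$ by $u_i+\ln R_i$ therefore turns \eqref{orig} into
\begin{equation}\label{sys}
\Delta\bu=\lambda\tilde K\dU\tilde K(\bU-\one)+4\pi\mathbf{s},
\end{equation}
where $\bu=(u_1,\dots,u_n)^\tau$, the $i$th entry of $\mathbf{s}$ is $\sum_{j=1}^{N_i}\delta_{p_{ij}}$, and
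\begin{equation}\label{U}
\dU=\mathrm{diag}\{\re^{u_1},\dots,\re^{u_n}\},\qquad \bU=(\re^{u_1},\dots,\re^{u_n})^\tau .
\end{equation}

By a \emph{solution} we mean a distributional solution with $u_i,\re^{2u_i}\in L^1(\Omega)$. It is \emph{classical} if $u_i-2m\ln|x-p|$ is smooth near $p$, for each $i$ and each $p\in\Omega$, where $m\ge0$ is the number of times $p$ occurs among $p_{i1},\dots,p_{iN_i}$. The following is the main theorem of \cite{HY}.

\begin{theorem}\label{main}
Let $p_{i1},\dots,p_{iN_i}\in\Omega$, $i=1,\dots,n$, be arbitrary points, with repetitions allowed, and put
\begin{equation}\label{lam0}
\lambda_0=\frac{16\pi}{|\Omega|}\,\frac{\sum_{i,j=1}^n(K^{-1})_{ij}N_j}{\sum_{i,j=1}^n(K^{-1})_{ij}} .
\end{equation}

{\rm (i)} (Necessary condition) If \eqref{sys} has a solution, then $\lambda>\lambda_0$.

{\rm (ii)} (Sufficient condition) There is $\lambda_1>\lambda_0$ such that \eqref{sys} has a classical solution $\bu^\lambda$ for every $\lambda>\lambda_1$.

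{\rm (iii)} (Asymptotic behavior) These solutions satisfy
\[
\lim_{\lambda\to\infty}\ito\big(\re^{u_i^\lambda}-1\big)^2\ud x=0,\quad i=1,\dots,n.
\]

{\rm (iv)} (Quantized integrals) Every solution of \eqref{sys} satisfies
\[
\ito\left(\sum_{j,k=1}^n\tilde K_{ij}\tilde K_{jk}\re^{u_j+u_k}-\sum_{j=1}^n\tilde K_{ij}\re^{u_j}\right)\ud x=-\frac{4\pi N_i}{\lambda},\quad i=1,\dots,n.
\]
\end{theorem}

\section{Proof of theorem}

We write $W^{1,2}(\Omega)$ for the Sobolev space of scalar or vector functions on the torus, $\bar v$ for the mean value of $v$, and $\|\cdot\|_p$ for the $L^p$ norm. We use the Poincar\'e inequality $\|v-\bar v\|_2\le C\|\nabla v\|_2$, the Rellich theorem, the $L^p$ and Schauder regularity theory of the Laplacian, and Trudinger's theorem that $\re^v\in L^p(\Omega)$ whenever $v\in W^{1,2}(\Omega)$ and $p<\infty$; see \cite{A,GT}. No constant in this section depends on $\lambda$.

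\subsection{Necessary condition and variational structure}

Put $\bN=(N_1,\dots,N_n)^\tau$ and
\[
M=K^{-1},\qquad Q=RKR,\qquad \bb=4\pi M\bN .
\]
The matrices $M$ and $Q$ are symmetric and positive definite. Since diagonal matrices commute and $KR\one=\one$,
\begin{equation}\label{alg}
M\tilde K\dU\tilde K=\dU Q,\qquad Q\one=M\one .
\end{equation}

Let $\bu$ be a solution. Testing \eqref{sys} with the constant function $1$ gives (iv). Multiplying the resulting vector identity by $\one^\tau M$ gives $\ito\bU^\tau Q(\bU-\one)\ud x=-\one^\tau\bb/\lambda$. Completing the square, we find
\[
\ito\Big(\bU-\frac12\one\Big)^\tau Q\Big(\bU-\frac12\one\Big)\ud x
=\frac{|\Omega|}{4}\one^\tau Q\one-\frac{\one^\tau\bb}{\lambda}
=\frac{|\Omega|}{4}\,\one^\tau M\one\,\Big(1-\frac{\lambda_0}{\lambda}\Big).
\]
If $\bN\ne\mathbf{0}$, the Dirac masses prevent $\bu$ from being constant, so the left side is positive and $\lambda>\lambda_0$. If $\bN=\mathbf{0}$, then $\lambda_0=0<\lambda$. This proves (i).

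To construct solutions, let $u_i^0$ satisfy (see \cite{A})
\[
\Delta u_i^0=4\pi\sum_{j=1}^{N_i}\delta_{p_{ij}}-\frac{4\pi N_i}{|\Omega|}.
\]
Near a point $p$ occurring $m$ times among $p_{i1},\dots,p_{iN_i}$, the function $u_i^0-2m\ln|x-p|$ has constant Laplacian and is therefore smooth. Hence $u_i^0\in L^1(\Omega)$, and $\re^{u_i^0}$ is a smooth nonnegative function with finitely many zeros.

From now on $u_i=u_i^0+v_i$, and $\dU,\bU$ are given by \eqref{U}. By \eqref{alg}, the system \eqref{sys} is equivalent to
\begin{equation}\label{EL}
M\Delta\bv=\lambda\dU Q(\bU-\one)+\frac{\bb}{|\Omega|}.
\end{equation}
The associated action on $W^{1,2}(\Omega)$ is $I_\lambda=E+\lambda V$, where
\[
E(\bv)=\frac12\sum_{k=1}^2\ito\partial_k\bv^\tau M\partial_k\bv\ud x+\bb^\tau\bar\bv,\qquad
V(\bv)=\frac12\ito(\bU-\one)^\tau Q(\bU-\one)\ud x .
\]
If $\alpha,\beta>0$ denote the least eigenvalues of $M$ and $Q$, respectively, then
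\begin{equation}\label{low}
E(\bv)\ge\frac\alpha2\|\nabla\bv\|_2^2-|\bb|\,|\bar\bv|,\qquad
V(\bv)\ge\frac\beta2\sum_{i=1}^n\ito(\re^{u_i}-1)^2\ud x .
\end{equation}

\subsection{A single constraint}

Our admissible set is
\[
\cA=\big\{\bv\in W^{1,2}(\Omega)\ \big|\ V(\bv)\le\delta\big\},\qquad \delta=\frac{\beta|\Omega|}{16}.
\]
For $\vep>0$, the smooth functions $w_i^\vep=-\ln(\re^{u_i^0}+\vep)$ satisfy
\[
1-\re^{u_i^0+w_i^\vep}=\frac{\vep}{\re^{u_i^0}+\vep}.
\]
The right side lies in $[0,1]$ and tends to zero almost everywhere as $\vep\to0$. By dominated convergence,
\begin{equation}\label{test}
\lim_{\vep\to0}V(\bw^\vep)=0.
\end{equation}
In particular, $\bw^\vep\in\cA$ for all small $\vep$.

\begin{lemma}\label{coer}
There are constants $c_0,C_0>0$ such that
\[
E(\bv)\ge c_0\|\bv\|_{W^{1,2}}^2-C_0\quad\text{for all }\bv\in\cA .
\]
\end{lemma}

{\bf Proof.} Let $\bv\in\cA$ and $G_i=\{x\in\Omega\mid |u_i(x)|\le1\}$. Outside $G_i$ we have $|\re^{u_i}-1|\ge1-\re^{-1}>\frac12$. So \eqref{low} gives
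\[
\frac14|\Omega\setminus G_i|\le\ito(\re^{u_i}-1)^2\ud x\le\frac{2\delta}{\beta}=\frac{|\Omega|}8,
\]
and hence $|G_i|\ge|\Omega|/2$. Integrating the identity $\bar v_i=u_i-u_i^0-(v_i-\bar v_i)$ over $G_i$ and using the Poincar\'e inequality, we obtain
\[
\frac{|\Omega|}2|\bar v_i|\le|\Omega|+\|u_i^0\|_1+\|v_i-\bar v_i\|_1\le C(1+\|\nabla v_i\|_2).
\]
Thus both $|\bar\bv|$ and $\|\bv\|_{W^{1,2}}$ are at most $C(1+\|\nabla\bv\|_2)$. The first bound and \eqref{low} give $E(\bv)\ge\frac\alpha4\|\nabla\bv\|_2^2-C$, and the second bound then gives the lemma. $\square$

\subsection{Interior minimizer and asymptotic behavior}

\begin{lemma}\label{min}
For every $\lambda>0$, the functional $I_\lambda$ attains its minimum over $\cA$ at some $\bv^\lambda$, and $V(\bv^\lambda)\to0$ as $\lambda\to\infty$.
\end{lemma}

{\bf Proof.} By Lemma \ref{coer} and $V\ge0$, a minimizing sequence is bounded in $W^{1,2}(\Omega)$. A subsequence converges to some $\bv^\lambda$ weakly in $W^{1,2}(\Omega)$ and, by the Rellich theorem, almost everywhere. Along it $E$ is lower semicontinuous because it is convex and continuous, and $V$ is lower semicontinuous by Fatou's lemma. Hence $\bv^\lambda$ belongs to $\cA$ and is a minimizer.

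Fix $\vep>0$ with $\bw^\vep\in\cA$. By Lemma \ref{coer} and minimality,
\[
\lambda V(\bv^\lambda)-C_0\le I_\lambda(\bv^\lambda)\le E(\bw^\vep)+\lambda V(\bw^\vep).
\]
Dividing by $\lambda$ gives $\limsup_{\lambda\to\infty}V(\bv^\lambda)\le V(\bw^\vep)$. Now let $\vep\to0$ and use \eqref{test}. $\square$

\medskip

By Lemma \ref{min} and \eqref{low}, the functions $u_i^\lambda=u_i^0+v_i^\lambda$ satisfy the limit in (iii). Moreover, we can choose $\lambda_1>\lambda_0$ such that
\begin{equation}\label{int}
V(\bv^\lambda)<\delta\quad\text{for all }\lambda>\lambda_1 .
\end{equation}

\subsection{Solution to the original system}

Let $\lambda>\lambda_1$ and $\bff\in C^\infty(\Omega;\mathbb{R}^n)$. Since $\re^{u_i^\lambda}\in L^2(\Omega)$ and $\bff$ is bounded, the function $t\mapsto V(\bv^\lambda+t\bff)$ may be differentiated under the integral sign. In particular it is continuous, so \eqref{int} shows that $\bv^\lambda+t\bff\in\cA$ for all small $|t|$. Therefore
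\[
0=\frac{\mathrm{d}}{\mathrm{d}t}I_\lambda(\bv^\lambda+t\bff)\Big|_{t=0}
=\ito\left(\sum_{k=1}^2\partial_k\bff^\tau M\partial_k\bv^\lambda+\lambda\bff^\tau\dU Q(\bU-\one)+\frac{\bff^\tau\bb}{|\Omega|}\right)\ud x,
\]
with $\dU,\bU$ evaluated at $\bu^\lambda$. That is, $\bv^\lambda$ is a weak solution of \eqref{EL}.

By Trudinger's theorem the right side of \eqref{EL} lies in $L^p$ for every $p<\infty$. Hence $\bv^\lambda\in W^{2,p}$ for every such $p$, and the Schauder theory then shows that $\bv^\lambda$ is smooth. So $\bu^\lambda$ is a classical solution of \eqref{sys}. This establishes (ii) and (iii), and Theorem \ref{main} is proved. $\square$

\section{Concluding remarks}

The proof used neither the tridiagonal form of $K$ nor the signs of the entries of $K$ or $K^{-1}$. It therefore gives the following more general statement.

\begin{theorem}\label{gen}
Let $\tilde K=DQ$, where $D$ is diagonal with positive diagonal entries and $Q$ is symmetric and positive definite, and suppose that $\tilde K\one=\one$. Put $M=(DQD)^{-1}$. Then conclusions {\rm (i)--(iv)} of Theorem \ref{main} hold for \eqref{sys}, with $K^{-1}$ replaced by $M$ in \eqref{lam0}.
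\end{theorem}

{\bf Proof.} The matrix $M=D^{-1}\tilde K^{-1}$ is symmetric and positive definite. We have $M\tilde K\dU\tilde K=D^{-1}\dU DQ=\dU Q$ and $M\one=D^{-1}\one=Q\one$, which is \eqref{alg}. The rest of Section 3 applies unchanged. $\square$

\medskip

Suppose, for example, that the matrix in \eqref{orig} satisfies $K^\tau=PS$, with $P$ positive diagonal and $S$ symmetric positive definite, and that the row sums $R_i$ of $(K^\tau)^{-1}$ are positive. Replacing $u_i$ by $u_i+\ln R_i$ leads to \eqref{sys} with $\tilde K=K^\tau R=(PR^{-1})(RSR)$, so Theorem \ref{gen} applies. These hypotheses hold for the Cartan matrix of every semi-simple Lie algebra, because the inverse Cartan matrix of each simple factor has positive entries \cite{LT}. We thus recover the main theorem of \cite{HLY}, without its assumptions that the off-diagonal entries of $S$ are nonpositive and that all entries of $S^{-1}$ are positive. The tridiagonal matrices in the last section of \cite{HY} are covered by Theorem \ref{gen} as well.

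As in \cite{HY,HLY}, the argument does not determine the least value of $\lambda$ for which a solution exists.

\end{document}
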